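\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Non-convergence from the negative direction]{Non-convergence in the vanishing discount problem\\ from the negative direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Tonelli Hamiltonian on a closed manifold $M$ and let $u_\lambda^-$ be the minimal viscosity solution of
\[
-\lambda u+H(x,d_xu)=c(H)\qquad\hbox{in $M$}.
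\]
The functions $u_\lambda^-$ are known to converge as $\lambda\to0^+$ when constants are critical subsolutions (Davini and Wang) and when $H$ is generic (Wang, Yan and Zhang). We show that they do not converge in general. There are smooth counterexamples on every $M$, and counterexamples with trigonometric polynomial coefficients on every torus of dimension at least two. We also describe the possible limits and prove a convergence criterion which contains both earlier ones. Finally, for smooth $H$ in dimension at most three, we show that a suitably chosen family of solutions always converges.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed connected Riemannian manifold and let $H:T^*M\to\R$ be a Tonelli Hamiltonian of class $C^2$, with Lagrangian $L$. We add a constant to $H$ so that its critical value is $c(H)=0$. This paper concerns the behavior, as $\lambda\to0^+$, of the viscosity solutions of
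\begin{equation}\label{aa}\tag{A$_\lambda$}
-\lambda u+H(x,d_xu)=0\qquad\hbox{in $M$}.
\end{equation}
Their limits solve the critical equation
\begin{equation}\label{ss}\tag{A$_0$}
H(x,d_xu)=0\qquad\hbox{in $M$}.
\end{equation}
With the opposite sign in front of $\lambda$, the solution is unique and converges for every $H$, by the theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Equation \eqref{aa} may have many solutions, but it has a minimal one, denoted by $u_\lambda^-$, see \cite{WWY}. The natural question is whether $u_\lambda^-$ also converges for every $H$.

Davini and Wang \cite{DW} proved convergence for $H$ of class $C^3$ with $H(x,0)\le0$ on $M$. Wang, Yan and Zhang \cite{WYZ} weakened this hypothesis to
\begin{equation}\label{star}\tag{$\star$}
\lim_{\lambda\to0^+}\dist(\cG_\lambda,\Lambda)=0\qquad\hbox{for every static class $\Lambda$},
\end{equation}
where $\cG_\lambda$ is the discounted Aubry set (see Section \ref{sec gen}). They showed that \eqref{star} is generic in the sense of Ma\~n\'e. The later works \cite{DNYZ,NYZ} allow a discount coefficient which changes sign. They require it to be positive on average over Mather measures, or on a part of the Aubry set, so they do not cover \eqref{aa}. As far as we know, the general question has remained open. The answer is negative.

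\begin{theorem}\label{main}
The minimal solutions of \eqref{aa} need not converge.
\begin{itemize}
\item[(i)] On every $M$ there are a point $a$ and a smooth Tonelli Hamiltonian $H_*$, with $H_*(x,0)\equiv c(H_*)=0$, having the following property. For every $k\in\mathbb N$ and $\eps>0$ there are $\varphi,V\in C^\infty(M)$, of $C^k$ norm less than $\eps$, such that $H(x,p):=H_*(x,p-d_x\varphi)-V(x)$ satisfies $c(H)=0$ and
\[
\liminf_{\lambda\to0^+}u_\lambda^-(a)\le0,\qquad \limsup_{\lambda\to0^+}u_\lambda^-(a)\ge2 .
\]
\item[(ii)] For every $d\ge2$ there is a Hamiltonian $H(x,p)=\frac12|p|^2+\sum_{i=1}^d f_i(x)p_i+f_0(x)$ on $T^*\T^d$, with $c(H)=0$ and with trigonometric polynomials $f_0,\dots,f_d$, for which $u_\lambda^-$ does not converge as $\lambda\to0^+$.
\end{itemize}
\end{theorem}

By (i), the hypothesis of \cite{DW} cannot be relaxed to $H(x,0)\le\eps$, even on the circle. By (ii), analyticity does not restore convergence. The functions $u_\lambda^-$ remain bounded, so this is a different phenomenon from the divergence to $\pm\infty$ found in \cite{DNYZ}.

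We next describe what survives in general. Let $S$ be the Ma\~n\'e potential and $\A$ the projected Aubry set. Let $w_\lambda$ be the unique viscosity solution of
\begin{equation}\label{bb}\tag{B$_\lambda$}
\lambda w+H(x,-d_xw)=0\qquad\hbox{in $M$},
\end{equation}
and let $w_0$ be its limit as $\lambda\to0^+$. For a nonempty set $E\subseteq M$ we put
\[
v_E(x):=\inf_{y\in E}\big(S(y,x)-w_0(y)\big).
\]
Let $\cN\subseteq\A$ be the closure of the union of the supports of those projected Mather measures $\mu$ which satisfy $\int w_0\,d\mu=0$.

\begin{theorem}\label{limits}
The following holds for every $H$.
\begin{itemize}
\item[(i)] Let $v$ be a uniform limit of solutions of \eqref{aa} along a sequence $\lambda_n\to0^+$. Then $E:=\{y\in\cN\mid v(y)=-w_0(y)\}$ is nonempty and $v=v_E$. In particular $v\ge v_{\cN}$.
\item[(ii)] If $\dist(\cG_\lambda,\Lambda)\to0$ for every static class $\Lambda$ that meets $\cN$, then $u_\lambda^-\to v_{\cN}$ uniformly.
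\item[(iii)] If $\cN$ lies in one static class, then every family $(u_\lambda)$ of solutions of \eqref{aa} converges uniformly to $v_{\cN}$.
\end{itemize}
\end{theorem}

The hypothesis in (ii) follows from \eqref{star}, which in turn follows from the hypothesis of \cite{DW}, see \cite[Proposition 3.2]{DW}. Remark \ref{rem wells} gives a simple case in which Theorem \ref{limits} applies and \eqref{star} fails.

More can be said under the assumption
\begin{equation}\label{D}\tag{D}
\hbox{the Mather quotient has zero one-dimensional Hausdorff measure.}
\end{equation}
This holds if there are countably many static classes. By \cite[Theorem 1.1]{FFR}, it also holds whenever $\dim M\le2$, and whenever $\dim M=3$ and $H$ is of class $C^{3,1}$. We call $y\in\A$ \emph{terminal} if every $z\in\A$ with $w_0(y)=S(y,z)+w_0(z)$ lies in the static class of $y$. The set of terminal points is denoted by $\cT$.

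\begin{theorem}\label{select}
Assume \eqref{D}.
\begin{itemize}
\item[(i)] We have $\|u_\lambda^--v_{\cG_\lambda}\|_\infty\to0$ as $\lambda\to0^+$. Thus $u_\lambda^-$ converges if and only if $v_{\cG_\lambda}$ does.
\item[(ii)] The set $\cT$ is nonempty. For every $y\in\cT$ there is a family of solutions of \eqref{aa} which converges uniformly to $v_{\{y\}}$.
\item[(iii)] We have $v_{\cN}\le\liminf_{\lambda\to0^+}u_\lambda^-\le\limsup_{\lambda\to0^+}u_\lambda^-\le v_{\cT}$ on $M$. In particular, $u_\lambda^-$ converges if $\cN\subseteq\cT$.
\end{itemize}
\end{theorem}

Both bounds in (iii) are attained at the point $a$ of Theorem \ref{main}(i), see Remark \ref{rem sharp}. We do not know whether \eqref{D} can be removed from Theorem \ref{select}, nor whether $u_\lambda^-$ always converges for real-analytic Hamiltonians on the circle.

The use of occupation measures in Theorem \ref{limits} follows \cite{DFIZ}. Lemma \ref{trap} is a variant of the Lyapunov function arguments of \cite{Ber,FFR}, and \eqref{D} is used for another selection problem in \cite{NYZ}. Producing oscillations from a lacunary sequence of scales is a familiar device; compare Ziliotto's non-convex counterexample for positive discount \cite{Zi}. The analytic example obtains such scales from an attracting heteroclinic cycle, as in Bowen's example of non-convergent time averages, see \cite{Ta}.

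\section{Generalities}\label{sec gen}

All curves are absolutely continuous, and $\lambda\in(0,1]$. We write $C$ and $c$ for positive constants which are independent of $\lambda$ and may change from line to line.

\subsection{Subsolutions and static classes}
We recall some standard facts, see \cite{Fa,FFR}. Let $h_t(x,y)$ be the least action $\int_0^tL(\gamma,\dot\gamma)\,ds$ of a curve from $x$ to $y$, and let $S:=\inf_{t>0}h_t$. The function $S$ is Lipschitz, vanishes on the diagonal and satisfies the triangle inequality. A function $u$ is a subsolution of \eqref{ss} if and only if $u(y)-u(x)\le S(x,y)$ for all $x,y$. In particular, $S(y,\cdot)$ and $-S(\cdot,y)$ are subsolutions. The functions $h_t$, $t\ge1$, are equi-Lipschitz, and
\[
\A=\Big\{x\in M\ \Big|\ \inf_{t\ge1}h_t(x,x)=0\Big\}
\]
is compact and nonempty. Mather measures are the closed probability measures on $TM$ with respect to which $L$ has integral zero. Their projections to $M$ are supported in $\A$.

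On $\A$ we have the semi-distance $S(x,y)+S(y,x)$. Its equivalence classes are the static classes, and the resulting metric space is the Mather quotient. If $y,z$ are in the same class, then $u(z)-u(y)=S(y,z)$ for every subsolution $u$. The difference of two subsolutions is $1$-Lipschitz for the semi-distance. Hence, under \eqref{D}, it maps $\A$ onto a Lebesgue null set.

Given a subsolution $u$ and a curve $\gamma:[t_1,t_2]\to M$, we set
\[
D_u(\gamma):=\int_{t_1}^{t_2}L(\gamma,\dot\gamma)\,dt-u(\gamma(t_2))+u(\gamma(t_1)).
\]
This quantity is nonnegative and additive under concatenation.

\begin{lemma}\label{trap}
Let $u_1,u_2$ be subsolutions of \eqref{ss} and let $g:=u_2-u_1$.
\begin{itemize}
\item[(i)] Along any curve $\gamma$, the function $g$ increases by at most $D_{u_1}(\gamma)$.
\item[(ii)] If $r\notin g(\A)$, there are $T,\eta>0$ such that no curve $\gamma:[0,T]\to M$ with $D_{u_1}(\gamma)\le\eta$ satisfies $g(\gamma(0))\le r\le g(\gamma(T))$.
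\end{itemize}
\end{lemma}

\begin{proof}
The increment of $g$ is $D_{u_1}(\gamma)-D_{u_2}(\gamma)$, which gives (i). If (ii) fails, there are curves $\gamma_n:[0,n]\to M$ with $D_{u_1}(\gamma_n)\le1/n$ and $g(\gamma_n(0))\le r\le g(\gamma_n(n))$. By (i), $|g(\gamma_n(t))-r|\le1/n$ for all $t\in[0,n]$. Since $M$ is compact, along a subsequence there are integers $i_n<j_n$ such that $x_n:=\gamma_n(i_n)$ and $y_n:=\gamma_n(j_n)$ tend to the same point $x$. Then
\[
h_{j_n-i_n}(x_n,y_n)\le u_1(y_n)-u_1(x_n)+1/n\to0 .
\]
Thus $x\in\A$ and $g(x)=r$, a contradiction.
\end{proof}

\subsection{The discounted equations}
The next statement is contained in \cite{DFIZ}, applied to $H(x,-p)$.

\begin{theorem}[\cite{DFIZ}]\label{dfiz}
The solution of \eqref{bb} is
\[
w_\lambda(x)=\min_{\gamma(0)=x}\int_0^{\infty}e^{-\lambda t}L(\gamma,\dot\gamma)\,dt .
\]
The $w_\lambda$ are equi-bounded and equi-Lipschitz, and they converge uniformly to
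\[
w_0(x)=\min_\mu\int_M S(x,y)\,d\mu(y),
\]
where $\mu$ ranges over the projected Mather measures. Moreover, $-w_0$ is a subsolution of \eqref{ss}, and $\int w_0\,d\mu\le0$ for each such $\mu$.
\end{theorem}

It follows that $v_E\ge-w_0$ for every $E$, and that for $y\in\A$ the function $v_{\{y\}}$ depends only on the static class of $y$.

A curve realizing $w_\lambda(x)$ is called \emph{optimal}. By dynamic programming, every curve $\gamma$ satisfies
\[
\ell_\gamma(t):=L(\gamma,\dot\gamma)+\frac{d}{dt}w_\lambda(\gamma)-\lambda w_\lambda(\gamma)\ge0\qquad\hbox{for a.e. $t$},
\]
with equality for optimal curves. The \emph{discounted Aubry set} $\cG_\lambda$ is the set of points lying on a curve $\gamma:\R\to M$ with $\ell_\gamma=0$ a.e. For $\phi\in C(M)$ we put
\[
T^\lambda_t\phi(x):=\inf_{\gamma(0)=x}\Big\{e^{\lambda t}\phi(\gamma(-t))+\int_{-t}^0e^{-\lambda s}L(\gamma,\dot\gamma)\,ds\Big\}.
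\]
Equivalently,
\begin{equation}\label{eq T}
\big(T^\lambda_t\phi+w_\lambda\big)(x)=\inf_{\gamma(0)=x}\Big\{e^{\lambda t}(\phi+w_\lambda)(\gamma(-t))+\int_{-t}^0e^{-\lambda s}\ell_\gamma(s)\,ds\Big\}.
\end{equation}
We take the following facts from \cite[Section 2 and Appendix C]{WYZ}; see also \cite{WWY}.

\begin{proposition}[\cite{WYZ}]\label{wyz}
The operators $T_t^\lambda$ form a semigroup with these properties.
\begin{itemize}
\item[(i)] For $t>\operatorname{diam}M$, the function $T_t^\lambda\phi$ is Lipschitz, with a constant independent of $\lambda$, $t$ and $\phi$.
\item[(ii)] The solutions of \eqref{aa} are the common fixed points of the $T^\lambda_t$. If $u$ is a solution and $x\in M$, there is a \emph{calibrated} curve $\gamma:(-\infty,0]\to M$ with $\gamma(0)=x$, that is, a curve with
\begin{equation}\label{eq cal}
\frac{d}{dt}u(\gamma)=L(\gamma,\dot\gamma)+\lambda u(\gamma)\qquad\hbox{a.e.}
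\end{equation}
\item[(iii)] The minimal solution is $u_\lambda^-=\lim_{t\to\infty}T_t^\lambda(-w_\lambda)$. It satisfies $u_\lambda^-\ge-w_\lambda$, with equality exactly on $\cG_\lambda$.
\end{itemize}
\end{proposition}

Let $u$ be any solution of \eqref{aa}. Along a calibrated curve, the derivative of $u+w_\lambda$ is $\ell_\gamma+\lambda(u+w_\lambda)$. Therefore
\begin{equation}\label{eq decay}
0\le(u+w_\lambda)(\gamma(-t))\le e^{-\lambda t}(u+w_\lambda)(\gamma(0))\qquad\hbox{for $t\ge0$},
\end{equation}
and $\min_M(u+w_\lambda)=0$. So the solutions of \eqref{aa}, for $\lambda\in(0,1]$, are equi-bounded and equi-Lipschitz. By \eqref{eq cal} and superlinearity, calibrated curves have uniformly bounded speed.

Every limit $v$ of solutions as $\lambda\to0^+$ solves \eqref{ss} and satisfies $\min_M(v+w_0)=0$. In particular, two distinct limits never differ by a constant. Hence the divergence in Theorem \ref{main} cannot be removed by adding constants to $u_\lambda^-$.

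\section{Asymptotic convergence}

In this section we prove Theorems \ref{limits} and \ref{select}.

\begin{proof}[Proof of Theorem \ref{limits}]
(i) Let $u_n$ solve \eqref{aa} with $\lambda=\lambda_n$, and let $u_n\to v$. Since $v$ is a subsolution, $v\le v_E$ as soon as $E\neq\emptyset$. Fix $x\in M$ and set
\begin{equation}\label{eq G}
G(y):=v(y)+S(y,x)-v(x)\ge0 .
\end{equation}
It suffices to find a point of $E$ at which $G$ vanishes.

Let $\gamma_n$ be a calibrated curve for $u_n$ ending at $x$, and put $y_n(t):=\gamma_n(-t/\lambda_n)$. For $t\in(0,1]$, equation \eqref{eq cal} gives
\begin{equation}\label{eq slow}
u_n(x)-u_n(y_n(t))=\int_{-t/\lambda_n}^0L(\gamma_n,\dot\gamma_n)\,ds+\int_0^tu_n(y_n(s))\,ds .
\end{equation}
In particular, the action on the right is bounded. Consider the normalized occupation measures of $(\gamma_n,\dot\gamma_n)$ on $[-t/\lambda_n,0]$. They are supported in a fixed compact set. Each of their weak limits is closed and has zero action, so it is a Mather measure. For its projection $\mu$ we have $\int v\,d\mu\ge-\int w_0\,d\mu\ge0$. Hence
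\[
\liminf_{n\to\infty}\int_0^tv(y_n(s))\,ds\ge0 .
\]
On the other hand, the action in \eqref{eq slow} is at least $S(y_n(t),x)$, so
\[
G(y_n(t))+\int_0^tv(y_n(s))\,ds\le o(1).
\]
Both terms therefore tend to $0$, for each $t\in(0,1]$.

Now let $\mu$ be the projection of a limit measure for $t=1$. Then $\int v\,d\mu=0$, and $\int G\,d\mu=0$ by dominated convergence. It follows that
\[
0\le\int(v+w_0)\,d\mu=\int w_0\,d\mu\le0 .
\]
Thus the support of $\mu$ is contained in $E\cap\{G=0\}$.

(ii) Let $v$ be a limit point of $u_\lambda^-$ and let $y\in\cN$. Since $u_\lambda^-=-w_\lambda$ on $\cG_\lambda$, the hypothesis provides a point $z$ in the class of $y$ with $v(z)=-w_0(z)$. Then $v\le v_{\{z\}}=v_{\{y\}}$. So $v\le v_{\cN}$, and equality holds by (i). We conclude by the Ascoli--Arzel\`a theorem.

(iii) In this case $v_E=v_{\cN}$ for every nonempty $E\subseteq\cN$, and (i) applies.
\end{proof}

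\begin{remark}\label{rem wells}
Let $H(x,p)=\frac12|p-d_x\varphi|^2-V(x)$, where $V\ge0$ vanishes exactly at two points $y_1,y_2$. These points are the static classes, and the projected Mather measures are the probability measures on $\{y_1,y_2\}$. If $\varphi(y_2)-\varphi(y_1)$ is large, then $S(y_2,y_1)<0$. Theorem \ref{dfiz} then gives $w_0(y_1)=0$ and $w_0(y_2)=S(y_2,y_1)<0$. So $\cN=\{y_1\}$, and all solutions of \eqref{aa} converge to $S(y_1,\cdot)$. At $y_2$ this limit exceeds $-w_0$ by $S(y_1,y_2)+S(y_2,y_1)>0$. Hence \eqref{star} fails.
\end{remark}

\begin{proof}[Proof of Theorem \ref{select}]
(i) Take $\lambda_n\to0$ such that $u_n:=u^-_{\lambda_n}\to v$ and $\cG_{\lambda_n}\to\cG$ in the Hausdorff distance. By compactness, it suffices to show that $v=v_{\cG}$. We have $v=-w_0$ on $\cG$, so $v\le v_{\cG}$. Fix $x$ and define $G$ by \eqref{eq G}. We must show that $\min_{\cG}G=0$.

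The function $-G$ is the difference of the subsolutions $u_2:=v(x)-S(\cdot,x)$ and $u_1:=v$. By \eqref{D}, there are arbitrarily small $r>0$ outside $G(\A)$. Let $T,\eta$ be given by Lemma \ref{trap} for the level $-r$. Let $\gamma_n$ be calibrated for $u_n$ and end at $x$. On every interval of length $T$, equation \eqref{eq cal} gives
\[
D_v(\gamma_n)\le2\|u_n-v\|_\infty+\lambda_nT\|u_n\|_\infty\le\eta
\]
for large $n$. Since $G(x)=0$, the lemma yields $G(\gamma_n(-kT))\le r$ for all $k\in\mathbb N$, by induction. By \eqref{eq decay}, the points $\gamma_n(-kT)$ accumulate on $\cG_{\lambda_n}$ as $k\to\infty$. Hence $\min_{\cG}G\le r$, and we let $r\to0$.

(ii) Let $(x_k)$ be dense in $\A$, and let $y$ minimize $\sum_k2^{-k}\big(S(x_k,\cdot)+w_0\big)$ on $\A$. Suppose that $z\in\A$ and $w_0(y)=S(y,z)+w_0(z)$. By the triangle inequality,
\[
S(x_k,z)+w_0(z)\le S(x_k,y)+w_0(y)\qquad\hbox{for all $k$},
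\]
and minimality forces equality. Letting $x_k$ approach $z$, we get $w_0(z)=S(z,y)+w_0(y)$. Thus $S(y,z)+S(z,y)=0$, and $y\in\cT$.

Now fix any $y\in\cT$ and set $g:=v_{\{y\}}+w_0\ge0$. Then $\A\cap\{g=0\}$ is the static class of $y$. Define
\[
\phi_t:=T_t^\lambda(g-w_\lambda),\qquad u_\lambda:=\liminf_{t\to\infty}\phi_t .
\]
By \eqref{eq T}, $\phi_t\ge-w_\lambda$, with equality at $\gamma(t)$ when $\gamma$ is an optimal curve starting from $y$. So the $\phi_t$ are equi-bounded and equi-Lipschitz for large $t$, and $\inf_{s\ge t}\phi_s\to u_\lambda$ uniformly. The operators of the semigroup are continuous and commute with infima. Therefore they fix $u_\lambda$, which is a solution of \eqref{aa}.

Take $r>0$ outside $g(\A)$. Let $T$ and $\eta\le r$ be given by Lemma \ref{trap}, with $u_1=-w_0$ and $u_2=v_{\{y\}}$. Let $\lambda$ be so small that $2\|w_\lambda-w_0\|_\infty+\lambda T\|w_\lambda\|_\infty\le\eta/2$. Suppose that $(\phi_t+w_\lambda)(x)<\eta/2$. By \eqref{eq T}, there is a curve $\gamma:[-t,0]\to M$ ending at $x$ with $g(\gamma(-t))\le r$ and $\int_{-t}^0\ell_\gamma\,ds\le\eta/2$. Then $D_{-w_0}(\gamma)\le\eta$ on each subinterval of length at most $T$. Lemma \ref{trap}(ii) gives $g(\gamma(-t+kT))\le r$ whenever $k\in\mathbb N$ and $kT\le t$. Lemma \ref{trap}(i) then gives $g(x)\le2r$. We have shown that
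\[
u_\lambda+w_\lambda\ge\eta/2\quad\hbox{on $\{g>2r\}$, for all small $\lambda$}.
\]
By \eqref{D}, $r$ can be arbitrarily small. So every limit point $v$ of $u_\lambda$ satisfies $v+w_0>0$ on $\{g>0\}$. The set $E$ of Theorem \ref{limits}(i) thus lies in the class of $y$, and $v=v_{\{y\}}$.

(iii) The first inequality follows from Theorem \ref{limits}(i). The last follows from (ii) and the minimality of $u_\lambda^-$. If $\cN\subseteq\cT$, then $v_{\cT}\le v_{\cN}$.
\end{proof}

\section{On the smooth counterexample}

\subsection{Some preliminary facts}\label{sec prel}
Both counterexamples have the form
\begin{equation}\label{model}
H(x,p)=\tfrac12|p-d_x\varphi|^2+\langle p-d_x\varphi,X(x)\rangle-V(x),
\end{equation}
where $X$ is a vector field and $V\ge0$. In both there is a point $a$ at which $X$, $V$ and $\varphi$ vanish. The Lagrangian is
\[
L(x,\xi)=L_0(x,\xi)+d_x\varphi(\xi),\qquad L_0(x,\xi):=\tfrac12|\xi-X(x)|^2+V(x)\ge0 .
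\]
We have $c(H)=0$, because $H(x,d_x\varphi)\le0$ and $L(a,0)=0$. Let $S_0\ge0$ be the Ma\~n\'e potential of $L_0$, so that $S(x,y)=S_0(x,y)+\varphi(y)-\varphi(x)$. For $\lambda\ge0$ set $W_\lambda:=w_\lambda+\varphi$. For $\lambda>0$, an integration by parts gives
\begin{equation}\label{eq W}
W_\lambda(x)=\min_{\gamma(0)=x}\int_0^\infty e^{-\lambda t}\big(L_0(\gamma,\dot\gamma)+\lambda\varphi(\gamma)\big)\,dt .
\end{equation}
Resting at $a$ costs nothing in \eqref{eq W}. The next lemma shows that $u_\lambda^-(a)$ is very sensitive to whether resting is optimal.

\begin{lemma}\label{criteria}
Let $H$ be as in \eqref{model}.
\begin{itemize}
\item[(i)] If $W_\lambda(a)\ge0$, then $u_\lambda^-(a)=0$.
\item[(ii)] Let $\Sigma\neq M$ be a compact neighborhood of $a$ on which $W_\lambda<\varphi$. Then
\[
u_\lambda^-(a)\ge\min_{y\in\partial\Sigma}\big(S_0(y,a)-W_\lambda(y)\big).
\]
\end{itemize}
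\end{lemma}

\begin{proof}
(i) The constant curve at $a$ is optimal, so $a\in\cG_\lambda$ and $u_\lambda^-(a)=-w_\lambda(a)=0$.

(ii) Write $u:=u_\lambda^-$. Since $u\ge-w_\lambda=\varphi-W_\lambda$, we have $m:=\min_\Sigma u>0$. Let $\gamma$ be a calibrated curve ending at $a$. As long as $\gamma$ is in $\Sigma$, equation \eqref{eq cal} gives
\[
\frac{d}{dt}(u-\varphi)(\gamma)\ge L_0(\gamma,\dot\gamma)+\lambda m .
\]
Since $u-\varphi$ is bounded, $\gamma$ cannot stay in $\Sigma$ for all negative times. Let $y$ be the first point of $\partial\Sigma$ that it meets in backward time. Then $u(a)\ge(u-\varphi)(y)+S_0(y,a)$, and $u-\varphi\ge-W_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Fix $a\in M$ and write $r:=d(a,\cdot)$. Choose $r_0\in(0,1/3]$ such that $3r_0$ is less than the injectivity radius of $M$. Let $f=f(r)$ be a smooth function on $M$ with $f(a)=1$, with $f'(r)<0$ for $0<r<r_0$, and with $f=0$ for $r\ge r_0$. We take
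\[
X:=-\nabla f,\qquad H_*(x,p):=\tfrac12|p|^2+\langle p,X(x)\rangle,\qquad\Sigma:=\{r\le r_0\}.
\]
Let $I_n\subset(2r_0,3r_0)$ be disjoint compact intervals, with $I_{n+1}$ to the left of $I_n$. Let $\chi_n=\chi_n(r)$ be smooth, with values in $[0,1]$, supported in $\{r\in I_n\}$, and equal to $1$ at some radius $r_n$. Choose $\beta_n\in(0,1]$ such that
\[
\beta_{n+1}\le\frac{r_0^2}{12}\beta_n,\qquad\sum_n\beta_n\|\chi_n\|_{C^{k+n}}<\eps .
\]
Define $\varphi:=-\sum_n\beta_n\chi_n$ and $V:=\frac16\sum_n\beta_n^2\chi_n$. These functions are smooth and have $C^k$ norm less than $\eps$. The Hamiltonian in the statement is \eqref{model}, and
\begin{equation}\label{eq bumps}
V+\lambda\varphi=\sum_m\beta_m\Big(\frac{\beta_m}{6}-\lambda\Big)\chi_m .
\end{equation}

First let $\lambda=\beta_n/3$. From a point $x\in\Sigma$, move radially outwards with $\dot r=|f'(r)|+\lambda$ until $r=r_n$, and then rest. The trip takes a time at most $1/\lambda$. It meets only the bumps $\chi_m$ with $m\ge n$, so $L_0+\lambda\varphi\le\lambda^2/2$ along it. At rest we have $L_0+\lambda\varphi=-3\lambda^2/2$. Hence
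\[
W_\lambda(x)\le\frac\lambda2-\frac{3\lambda}{2e}<0=\varphi(x)\qquad\hbox{for $x\in\Sigma$}.
\]
Moreover, $L_0(x,\xi)\ge2\,d_xf(\xi)$, so $S_0(y,a)\ge2$ for $y\in\partial\Sigma$. Lemma \ref{criteria}(ii) gives $u_\lambda^-(a)\ge2$.

Next let $\lambda=\beta_n/6$. By \eqref{eq bumps}, $V+\lambda\varphi\ge-\lambda\beta_{n+1}$, so $W_\lambda\ge-\beta_{n+1}$ on $M$. Let $\gamma$ be an optimal curve starting from $a$. If it stays in $\{r<2r_0\}$, its cost in \eqref{eq W} is nonnegative. Otherwise, let $t_1$ be the first time at which $r=2r_0$, and let $t_0$ be the last earlier time at which $r=r_0$. On $[t_0,t_1]$ we have $L_0=\frac12|\dot\gamma|^2$, and the Cauchy--Schwarz inequality gives
\[
r_0^2\le\frac{e^{\lambda t_1}}{\lambda}\int_{t_0}^{t_1}e^{-\lambda t}|\dot\gamma|^2\,dt .
\]
Thus $W_\lambda(a)\ge e^{-\lambda t_1}\big(\lambda r_0^2/2-\beta_{n+1}\big)\ge0$. In both cases Lemma \ref{criteria}(i) gives $u_\lambda^-(a)=0$. Since $\beta_n\to0$, the proof is complete. \qed

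\begin{remark}\label{rem sharp}
Let $\dim M\le2$, so that \eqref{D} holds. The estimates above give $W_0\ge0$ on $M$ and $W_0=0$ on $\Sigma$. In particular, $v_{\cN}(a)\ge-w_0(a)=0$. A point $y\in\partial\Sigma$ belongs to $\A$, since $L(y,0)=0$, and it is terminal. Indeed, $w_0(y)=S(y,z)+w_0(z)$ implies $S_0(y,z)=0$. Reversing time, we get $0\le S_0(z,y)=S_0(y,z)-2f(z)\le0$. Following $\nabla f$ shows that $S_0(y,a)=2$, so $v_{\cT}(a)\le2$. Hence both bounds of Theorem \ref{select}(iii) are attained at $a$.
\end{remark}

\section{On the trigonometric counterexample}

It suffices to prove Theorem \ref{main}(ii) for $d=2$. Indeed, for larger $d$ we add $\frac12(p_3^2+\dots+p_d^2)$ to $H$. This leaves $w_\lambda$ and $T_t^\lambda(-w_\lambda)$ unchanged, and hence also $u_\lambda^-$.

\subsection{The Hamiltonian}
Let $\T^2:=(\R/2\pi\mathbb Z)^2$ and $Q:=(0,\pi)^2$. With $\omega(t):=\sin t\,(1+2\sin t)$, consider the vector field
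\[
Y(x):=\Big(\omega(x_1)\,(2\cos x_2-\cos x_1),\ -\omega(x_2)\,(2\cos x_1+\cos x_2)\Big).
\]
The corners of $Q$ are hyperbolic saddles, and its sides are orbits, oriented counterclockwise. The point $b:=(-\pi/6,0)$ is a hyperbolic sink. The segment from $(0,0)$ to $b$ is an orbit which tends to $b$. We set
\[
q:=(\pi,0),\qquad\rho_m(x):=2-\cos(x_1-m_1)-\cos(x_2-m_2)\quad\hbox{for $m\in\T^2$}.
\]
Note that $\rho_m$ is comparable to $d(\cdot,m)^2$. The Hamiltonian is \eqref{model} with $V=0$ and
\begin{equation}\label{eq data}
X:=\tau Y,\qquad\tau:=\rho_a\,\rho_q\,\rho_b^4,\qquad\varphi:=\rho_a\,\rho_b^4\Big(\rho_b-\frac1{100}\Big).
\end{equation}
Here $a\in Q$ is a point close to $(\pi,\pi/2)$, to be fixed in the next subsection. All coefficients of $H$ are trigonometric polynomials. On $\overline Q$ we have $\rho_b\ge1-\cos(\pi/6)>1/10$. So $\varphi>0$ on $\overline Q\setminus\{a\}$.

The plan is as follows. Resting near $b$ yields a gain of order $\lambda^{4/5}$ in \eqref{eq W}. To get there cheaply from $a$, a curve must follow the spiral of $Y$ towards $\partial Q$. Each turn passes the slow corner $q$, at distances which decrease doubly exponentially. Depending on the position of $\lambda$ relative to these distances, the trip costs either much less or much more than the gain.

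\subsection{The spiral}
Let $\zeta(t):=\int_{\pi/2}^tds/\omega(s)$, a diffeomorphism from $(0,\pi)$ onto $\R$. On $Q$ we use the coordinates $z=(\zeta(x_1),\zeta(x_2))$. Near $t=0$ we have $\zeta(t)=\log t+O(1)$, and $\zeta(\pi-t)=-\zeta(t)$. Hence $\omega(x_i)$ and $\min\{x_i,\pi-x_i\}$ are both comparable to $e^{-|z_i|}$. The function $\alpha:=-\cos\circ\,\zeta^{-1}$ is odd and increasing, and $0<1-|\alpha(t)|\le Ce^{-2|t|}$. In these coordinates $Y$ becomes
\[
F(z)=\big(\alpha(z_1)-2\alpha(z_2),\ 2\alpha(z_1)+\alpha(z_2)\big).
\]
This field commutes with the rotation $J(z_1,z_2):=(-z_2,z_1)$.

An \emph{approximate orbit} is a curve $z:[0,\infty)\to\R^2$ such that $\dot z=F(z+e)$ a.e., for some measurable function $e$ with $|e|\le1$.

\begin{lemma}\label{spiral}
There is a constant $C_0$ such that the following holds for all large $R$. If $z$ is an approximate orbit with $|z(0)-(R,0)|\le1$, then there are times $0=\sigma_0<\sigma_1<\cdots$ and numbers $R_k\in[0.99\cdot3^kR,\ 1.01\cdot3^kR]$ such that $|\sigma_{k+1}-\sigma_k-R_k|\le C_0$ and
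\begin{equation}\label{eq spiral}
\big|z(\sigma_k+\sigma)-J^k(R_k-\sigma,\,3\sigma)\big|\le C_0\qquad\hbox{for $0\le\sigma\le\sigma_{k+1}-\sigma_k$}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $K$ with $\alpha(K-1)\ge3/4$. We always have $|\dot z_i|\le3$. Moreover, $\dot z_2\ge1/2$ when $z_1\ge K$, and $\dot z_1\le-1/2$ when $z_2\ge K$. For large $R$, the motion therefore has three stages.

In the first stage, $z_2$ reaches $K$ within a time $2K+2$, while $z_1$ stays above $K$. In the second, both coordinates are at least $K$, until $z_1=K$. During this stage
\[
|\dot z-(-1,3)|\le C\big(e^{-2z_1}+e^{-2z_2}\big).
\]
The right side has integral at most $C$, because both coordinates are monotone with speed at least $1/2$. At the end of this stage we thus have $z_2\ge3R-C$. In the third stage, $z_1$ reaches $0$ within a time $2K$, while $z_2$ stays above $K$.

Let $\sigma_1$ be the final time, and write $z(\sigma_1)=J(R_1,0)$. We have shown that $\int_0^{\sigma_1}|\dot z-(-1,3)|\,d\sigma\le C$, with $C$ independent of $R$. This gives the assertions for $k=0$, with $R_0=R$, and also $|R_1-3R_0|\le C$. By symmetry the argument can be repeated, and $|R_{k+1}-3R_k|\le C$ for all $k$. Hence $|3^{-k}R_k-R|\le C/2$, which is at most $R/100$ for large $R$.
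\end{proof}

We fix such an $R$. Let $a$ be the point of $Q$ with $z=(R,0)$, and let $B\subset Q$ be the compact neighborhood of $a$ defined by $|z-(R,0)|\le1$. From now on, constants may depend on $R$. Note that $\varphi\ge c$ on $\overline Q\setminus B$.

\subsection{Estimates on the value function}

\begin{lemma}\label{gain}
For small $\lambda$ we have $W_\lambda\ge-C\lambda^{4/5}$ on $\T^2$.
\end{lemma}

\begin{proof}
On $\{\rho_b\le1/50\}$ we have $|x_1+\pi/6|\le1/4$ and $|x_2|\le1/4$. There
\begin{align*}
Y\cdot\nabla\rho_b={}&\omega(x_1)\sin(x_1+\tfrac\pi6)\,(2\cos x_2-\cos x_1)\\
&-\omega(x_2)\sin x_2\,(2\cos x_1+\cos x_2)\le-c\rho_b ,
\end{align*}
so $X\cdot\nabla\rho_b\le-c\rho_b^5$. Let $\chi:=\Theta(\rho_b)$, where $\Theta$ is smooth and nondecreasing, equals the identity on $[0,1/100]$, and is constant on $[1/50,\infty)$. With $\eps:=\lambda^{4/5}$, Young's inequality gives
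\[
L_0(x,\xi)+\lambda\varphi(x)\ge\eps\,d_x\chi(\xi)+\Xi(x),\qquad
\Xi:=-\eps X\cdot\nabla\chi-\frac{\eps^2}{2}|\nabla\chi|^2+\lambda\varphi .
\]
On $\{\rho_b\ge1/100\}$ we have $\varphi\ge0$. So $\Xi\ge\eps\Theta'(\rho_b)\big(c-C\eps\Theta'(\rho_b)\big)\ge0$ there, for small $\lambda$. On $\{\rho_b\le1/100\}$, writing $\rho_b=\lambda^{1/5}s$, we get
\[
\Xi\ge c\eps\rho_b^5-C\eps^2\rho_b-C\lambda\rho_b^4=\lambda^{9/5}\big(cs^5-Cs-Cs^4\big)\ge-C\lambda^{9/5}.
\]
Finally, $\int_0^\infty e^{-\lambda t}\frac{d}{dt}\chi(\gamma)\,dt\ge-\max\chi$ for every curve $\gamma$. The claim follows from \eqref{eq W}.
\end{proof}

\begin{lemma}\label{stay}
Let $k=4n+3$ and $\lambda=\exp(-5\cdot3^kR)$. If $n$ is large, then $W_\lambda(a)\ge0$.
\end{lemma}

\begin{proof}
Suppose that $W_\lambda(a)<0$, and let $\gamma$ be an optimal curve starting from $a$. Since $\varphi\ge0$ on $\overline Q$, the curve reaches $\partial Q$ at some first time $t_1$. By Lemma \ref{gain},
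\[
0>W_\lambda(a)\ge e^{-\lambda t_1}\Big(\int_0^{t_1}\big(L_0(\gamma,\dot\gamma)+\lambda\varphi(\gamma)\big)\,dt-C\lambda^{4/5}\Big).
\]
Let $t_0<t_1$ be the last time before $t_1$ at which $\gamma\in B$. On $[t_0,t_1]$ we have $\varphi(\gamma)\ge c$. This yields the first of the following bounds, and the Cauchy--Schwarz inequality yields the second:
\begin{equation}\label{eq budget}
t_1-t_0\le C\lambda^{-1/5},\qquad\int_{t_0}^{t_1}|\dot\gamma-X(\gamma)|\,dt\le C\lambda^{3/10}.
\end{equation}

Let $t_2$ be the first time after $t_0$ at which $\dist(\gamma,\partial Q)=\lambda^{1/4}$. On $[t_0,t_2]$ we have
\[
\frac{d}{dt}z(\gamma)=\tau(\gamma)F(z(\gamma))+\beta(t),\qquad|\beta|\le C\lambda^{-1/4}|\dot\gamma-X(\gamma)| .
\]
By \eqref{eq budget}, $\int_{t_0}^{t_2}|\beta|\,dt\le C\lambda^{1/20}\le1$. Put $\tilde z(t):=z(\gamma(t))-\int_{t_0}^t\beta\,ds$. Since $\tau(\gamma)>0$ on $[t_0,t_2]$, we can reparametrize $\tilde z$ by $\sigma:=\int_{t_0}^t\tau(\gamma)\,ds$. It then becomes the initial piece of an approximate orbit. We extend it by a true orbit of $F$ and apply Lemma \ref{spiral}.

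Write $N:=\log(1/\lambda)$, so that $0.198N\le R_k\le0.202N$. By \eqref{eq spiral}, both coordinates of $\tilde z$ have modulus at most $0.202N+C$ for $\sigma\le\sigma_k+R_k/4$. At time $t_2$, one of them has modulus at least $N/4-C$. So for large $n$ the value $\sigma=\sigma_k+R_k/4$ is reached at a time $t_3<t_2$. Since $k\equiv3\pmod4$, estimate \eqref{eq spiral} gives
\[
z(\gamma(t_3))=\big(\tfrac34R_k,-\tfrac34R_k\big)+O(1).
\]
Therefore $d(\gamma(t_3),q)\le C\lambda^{0.1485}\le\delta$, where $\delta:=\lambda^{1/7}$.

It follows that, between $t_0$ and $t_3$, the curve covers a length at least $\delta$ inside the ball of radius $2\delta$ around $q$. In this ball $|X|\le C\delta^3$, because $\rho_q\le C\delta^2$ and $Y(q)=0$. By \eqref{eq budget},
\[
\delta\le C\delta^3\lambda^{-1/5}+C\lambda^{3/10},\qquad\hbox{that is,}\qquad1\le C\lambda^{3/35}+C\lambda^{11/70}.
\]
This is false for large $n$.
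\end{proof}

\begin{lemma}\label{go}
Let $k=4n+2$ and $\lambda=\exp(-0.99\cdot3^kR)$. If $n$ is large, then $W_\lambda<0$ on $B$.
\end{lemma}

\begin{proof}
Write again $N:=\log(1/\lambda)$. Let $x:[0,\bar\sigma]\to\T^2$ be an orbit of $Y$ with $\bar\sigma\le CN$, along which $\rho_q\ge\lambda^{1/10}$. We claim that
\begin{equation}\label{eq ride}
W_\lambda(x(0))\le C\lambda^{9/10}N+\vartheta\,W_\lambda(x(\bar\sigma))\qquad\hbox{for some $\vartheta\in[1/2,1]$}.
\end{equation}
To see this, put $\eta:=\lambda^{9/10}$ and travel along the orbit with velocity $(\tau+\eta)Y$. Then $L_0=\frac12\eta^2|Y|^2$ and $dt=d\sigma/(\tau+\eta)$. By \eqref{eq data}, $|\varphi|\le C\tau/\rho_q$. Hence
\[
\int\big(L_0+\lambda|\varphi|\big)\,dt\le C\big(\eta+\lambda^{9/10}\big)\bar\sigma .
\]
The trip takes a time $T\le\bar\sigma/\eta$, so $\vartheta:=e^{-\lambda T}\ge1/2$ for small $\lambda$. Dynamic programming gives \eqref{eq ride}.

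Next let $b_\lambda:=b+(\theta\lambda^{1/10},0)$. We have $|X|\le Cd(\cdot,b)^9$ and $\varphi\le-c\,d(\cdot,b)^8$ near $b$. Resting at $b_\lambda$, we obtain
\begin{equation}\label{eq rest}
W_\lambda(b_\lambda)\le\varphi(b_\lambda)+\frac{|X(b_\lambda)|^2}{2\lambda}\le\big(-c\theta^8+C\theta^{18}\big)\lambda^{4/5}\le-c'\lambda^{4/5},
\end{equation}
where $\theta>0$ is small and fixed, and $c'>0$.

We now join any point of $B$ to $b_\lambda$ by three orbits of $Y$.
\begin{itemize}
\item The first starts from the given point and runs for the time $\sigma_k\le CN$ of Lemma \ref{spiral}. Since $k\equiv2\pmod4$, it ends at $z=(-R_k,0)+O(1)$. So its endpoint is within $Ce^{-R_k}\le C\lambda$ of a point $(0,s)$, with $s$ in a fixed compact subset of $(0,\pi)$. By \eqref{eq spiral}, we have $z_2\ge-1.01\cdot3^{k-3}R-C$ along this orbit. Thus $x_2\ge c\lambda^{1/25}$, and $\rho_q\ge c\lambda^{2/25}\ge\lambda^{1/10}$.
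\item The second runs down the left side of $Q$, from $(0,s)$ to $(0,\lambda)$.
\item The third runs along the line $x_2=0$, from $(-\lambda,0)$ to $b_\lambda$.
\end{itemize}
The last two orbits have $\rho_q\ge1$, and their duration is at most $CN$ by hyperbolicity of $(0,0)$ and $b$. The gaps between consecutive orbits are at most $C\lambda$, and the $W_\lambda$ are equi-Lipschitz. Applying \eqref{eq ride} three times and using \eqref{eq rest}, we find
\[
W_\lambda\le C\lambda^{9/10}N-\frac{c'}{8}\lambda^{4/5}\qquad\hbox{on $B$}.
\]
The right side is negative for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
By Lemmas \ref{stay} and \ref{criteria}(i), we have $u_\lambda^-(a)=0$ along a sequence $\lambda\to0^+$. We show that $u_\lambda^-(a)\ge c$ along the sequence of Lemma \ref{go}.

On $Q$ define $P:=\int_0^{z_1}\alpha(s)\,ds+\int_0^{z_2}\alpha(s)\,ds$. This function has compact sublevel sets, and
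\begin{equation}\label{eq P}
Y\cdot\nabla P=\alpha(z_1)^2+\alpha(z_2)^2 .
\end{equation}
So every orbit of $Y$ in $Q$, except the fixed point $z=0$, tends to $\partial Q$.

We first check that $W_0\le0$ on $\overline Q$. Travelling along an orbit segment of $Y$ with velocity $(\tau+\eta)Y$ has $L_0$-action $O(\eta)$. So $S_0$ vanishes from any point to the later points of its orbit. Since $W_0(x)\le S_0(x,y)+W_0(y)$, the continuous function $W_0$ is nondecreasing along orbits of $Y$. Resting at $b$ shows that $W_0(b)\le0$. The inequality $W_0\le0$ then passes to $(0,0)$, to the four sides of $Q$ in turn, and finally to $Q$.

Let $\Sigma:=\{P\le P(a)+3\}$. Since $|\alpha|<1$, we have $B\subset\{P<P(a)+2\}$. By \eqref{eq P}, $X\cdot\nabla P\ge c$ on the compact set $\{P(a)+2\le P\le P(a)+3\}$. On this set, for a small fixed $\eps_0>0$,
\[
L_0(x,\xi)\ge-\eps_0\,d_xP(\xi)+\eps_0X\cdot\nabla P-\frac{\eps_0^2}{2}|\nabla P|^2\ge-\eps_0\,d_xP(\xi).
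\]
Every curve from $\partial\Sigma$ to $a$ crosses this set, and $L_0\ge0$ everywhere. Hence $S_0(y,a)\ge\eps_0$ for $y\in\partial\Sigma$.

Now let $\lambda$ be as in Lemma \ref{go}, with $n$ large. On $B$ we have $W_\lambda<0\le\varphi$. On $\Sigma\setminus B$ we have $W_\lambda<\varphi$ as well, because $\varphi\ge c$ there and $W_\lambda\to W_0\le0$ uniformly. Lemma \ref{criteria}(ii) gives
\[
u_\lambda^-(a)\ge\eps_0-\max_{\overline Q}W_\lambda\ge\eps_0/2 .
\]
Therefore $u_\lambda^-(a)$ has no limit as $\lambda\to0^+$. \qed

\end{document}
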